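\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\AW}{\Gamma_q(H_\R,(U_t)_{t\in\R})}

\title{\bf A short proof of the QWEP property\\ for $q$-Araki-Woods algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of Nou's theorem that every
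$q$-Araki-Woods von Neumann algebra is QWEP. A single model, made of fermions and
random signs, serves for all orthogonal groups. Its convergence in moments defines
an isometry from the $q$-Fock space into an ultraproduct of Hilbert spaces.
Compression by this isometry yields both an embedding of the algebra and a
conditional expectation onto its image.

\medskip
\noindent{\small AMS classification: 46L10, 46L53 \hfill
Keywords: QWEP, $q$-Fock space, commutant, ultraproduct}

\section{Introduction}

A $C^*$-algebra $B\subset B(K)$ has the weak expectation property (WEP) when the
inclusion $B\subset B^{**}$ extends to a completely positive contraction from
$B(K)$ to $B^{**}$. Following Kirchberg \cite{Kir}, quotients of such algebras are
called QWEP. Pisier and Shlyakhtenko \cite{PS} established this property for the
almost periodic free quasi-free factors of \cite{Sh}, in their work on
Grothendieck's theorem for operator spaces.

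\medskip

To $q\in(-1,1)$ and a strongly continuous orthogonal group $(U_t)_{t\in\R}$ on a
real Hilbert space $H_\R$, Hiai \cite{Hi} associated the $q$-Araki-Woods algebra
$\AW$. Nou \cite[Theorem 6.3]{Nou} proved that all these algebras are QWEP. The
purpose of this paper is to give a simpler proof of his theorem, in the same
generality.

Nou starts with a finite dimensional $H_\R$. He builds a twisted Baby Fock model,
computes its modular theory and applies Speicher's central limit theorem
\cite{Sp}. He then truncates the resulting matrices, and checks that in the limit
the truncation respects the moments and the modular group. Raynaud's description
of the modular group of an ultraproduct \cite{Ray} and Takesaki's theorem
\cite{Tak} provide a conditional expectation. The general case requires an
inductive limit, a discretization of $(U_t)_{t\in\R}$ and a second ultraproduct.
Another proof is due to Junge \cite{J}. It also relies on the modular theory of
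Raynaud's ultraproduct, together with growth estimates for moments and a
uniqueness theorem for a non-commutative moment problem.

\medskip

We construct first the map going from the ultraproduct to $\AW$, rather than the
embedding. This map is a compression, so it is automatically normal and completely
positive, and its definition needs no bound on the norms of the model. Its values
lie in $\AW$ because they commute with the commutant, and resolvents show that it
is onto. Truncation, discretization, modular groups and the theorems of Raynaud
and Takesaki are then unnecessary. Besides the construction of the algebra, we use
only Tomita's commutation theorem, the fact that the modular conjugation preserves
the one-particle space, and three standard permanence properties of QWEP. These
are recalled in section \ref{s:prel}. Section \ref{s:ultra} contains the
compression argument, and in section \ref{s:model} we define the model and
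conclude.

\medskip

Several ingredients are borrowed. The random signs are Speicher's \cite{Sp}, and we
average over them as Junge does in \cite[Section 2]{J}. Tensoring two families so
that their deformation parameters multiply is the device used by Avsec, Brannan
and Wasilewski \cite[Section 3]{ABW}, after Junge and Zeng \cite{JZ}. Locating the
range of a completely positive map through a commutant goes back to Lance
\cite{La}. The closest relatives of Theorem \ref{t:emb} concern the
Effros-Mar\'echal topology: they are the commutant theorem of Haagerup and
Winsl{\o}w \cite[Theorem 3.5]{HW} and the construction of expectations from weak
limits in \cite[Section 3]{AHW}. Finally, our use of resolvents adapts the
classical proof that convergence on a core implies strong resolvent convergence
\cite[Theorem VIII.25]{RS}.

\section{Preliminaries}\label{s:prel}

\subsection{$q$-Gaussian operators}

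Scalar products are linear in the second variable. Let $H$ be a complex Hilbert
space and $-1\le q<1$. We denote by $\cF_q(H)$ the $q$-Fock space of Bo\.zejko and
Speicher \cite{BS} and by $\Omega$ its vacuum vector, and we identify $H$ with the
one-particle subspace. For $f\in H$, the creation and annihilation operators are
bounded, adjoint to each other, and given by $a^*(f)\Omega=f$, $a(f)\Omega=0$ and
\begin{align*}
a^*(f)\,h_1\otimes\dots\otimes h_k&=f\otimes h_1\otimes\dots\otimes h_k,\\
a(f)\,h_1\otimes\dots\otimes h_k&=\sum_{l=1}^k q^{l-1}\scal{f}{h_l}\,
h_1\otimes\dots\otimes h_{l-1}\otimes h_{l+1}\otimes\dots\otimes h_k .
\end{align*}
For \emph{every} $f\in H$ we put $G_q(f)=a^*(f)+a(f)$. This operator is
self-adjoint and $G_q(f)\Omega=f$. When $q=-1$ the tensor products become exterior
products, $\cF_{-1}(H)$ is the antisymmetric Fock space, and the canonical
anticommutation relations give
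\begin{equation}\label{e:car}
G_{-1}(f)G_{-1}(g)+G_{-1}(g)G_{-1}(f)=2\operatorname{Re}\scal{f}{g}\,1 .
\end{equation}

Let $\cP_2(m)$ be the set of pair partitions of $\{1,\dots,m\}$, which is empty
for odd $m$. Blocks are written $(s,t)$ with $s<t$. A crossing of
$\cV\in\cP_2(m)$ is a pair of blocks $(s',t')$, $(s,t)$ with $s'<s<t'<t$, and
$\crs(\cV)$ is the number of crossings. We recall the usual moment formula with
its proof.

\begin{lem}\label{l:wick}
For $-1\le q<1$ and $f_1,\dots,f_m\in H$,
\[
\scal{\Omega}{G_q(f_1)\cdots G_q(f_m)\Omega}
=\sum_{\cV\in\cP_2(m)}q^{\crs(\cV)}\prod_{(s,t)\in\cV}\scal{f_s}{f_t}.
\]
\end{lem}

\begin{proof}
Expand the product and let it act on $\Omega$. A factor $a^*(f_t)$ puts $f_t$ at
the front of the tensor, and a factor $a(f_s)$ deletes one of the vectors $f_t$,
$t>s$, still present. The terms which end in $\C\Omega$ are therefore indexed by
pair partitions. When $a(f_s)$ deletes $f_t$, it produces $\scal{f_s}{f_t}$ and
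one factor $q$ for each vector in front of $f_t$. These vectors are the $f_{t'}$
for which $(s',t')$ is a block with $s'<s<t'<t$. So each crossing is counted
exactly once.
\end{proof}

\subsection{$q$-Araki-Woods algebras}\label{ss:aw}

Let $q\in(-1,1)$, and let $(U_t)_{t\in\R}$ be a strongly continuous orthogonal
group on a real Hilbert space $H_\R$. On the complexification $H_\C$ write
$U_t=A^{it}$, with $A$ positive and injective. Let $H$ be the completion of $H_\C$
for the scalar product
$\scal{\xi}{\eta}=\scal{2A(1+A)^{-1}\xi}{\eta}_{H_\C}$, which is the only one used
below. By definition,
\[
\AW=\{G_q(f),\ f\in H_\R\}''\subset B(\cF_q(H)).
\]
The vector $\Omega$ is cyclic and separating for this algebra, and the associated
modular conjugation satisfies $Jh=A^{-1/2}h$ for
$h\in H_\R\cap\operatorname{dom}A^{-1/2}$ (see \cite{Hi}, or
\cite[Section 2]{BM}). These vectors span a dense subspace of $H$, so
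$J(H)\subset H$. Together with Tomita's theorem, this gives all the modular theory
that we need:
\begin{equation}\label{e:comm}
\begin{gathered}
\AW'=\{JG_q(h)J,\ h\in H_\R\}'',\\
JG_q(h)J\,\Omega=Jh\in H\quad\text{for all }h\in H_\R .
\end{gathered}
\end{equation}

\subsection{Permanence properties of QWEP}

Finite dimensional $C^*$-algebras are QWEP, and so are quotients of QWEP algebras.
We also use the following results of Kirchberg \cite{Kir} (see
\cite[Proposition 4.1 (i)--(iii)]{Oz}).
\begin{enumerate}
\item[(Q1)] An $\ell^\infty$-product of QWEP $C^*$-algebras is QWEP.
\item[(Q2)] If $E$ is a conditional expectation from a QWEP $C^*$-algebra onto a
$C^*$-subalgebra $B$, then $B$ is QWEP.
\item[(Q3)] A $C^*$-algebra (respectively a von Neumann algebra) is QWEP if it
contains an increasing net of QWEP $C^*$-subalgebras whose union is norm dense
(respectively $w^*$-dense).
\end{enumerate}
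In (Q2) the subalgebra may have a unit $z\ne1$. Indeed, if $\rho$ is a state with
$\rho(z)=0$, then $E+\rho(\cdot)(1-z)$ is a unital conditional expectation onto
$B\oplus\C(1-z)$, of which $B$ is a quotient.

\section{Embedding into an ultraproduct by compression}\label{s:ultra}

Let $I\subset L$ be two sets. We are given a family $x=(x_l)_{l\in L}$ of bounded
self-adjoint operators on a Hilbert space $F$, and a unit vector $\Omega\in F$
which is cyclic for
\[
\cM=\{x_l,\ l\in I\}''.
\]
For each $n\ge1$ we are also given a family $x_n=(x_{n,l})_{l\in L}$ of bounded
self-adjoint operators on a Hilbert space $K_n$, and a unit vector
$\Omega_n\in K_n$. We do not assume that $\sup_n\|x_{n,l}\|$ is finite. Let
$\cA_n$ be the unital $C^*$-algebra generated by $\{x_{n,l},\ l\in I\}$. The vector
states of $\Omega$ on $B(F)$ and of $\Omega_n$ on $B(K_n)$ are denoted by $\varphi$
and $\varphi_n$.

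Fix a free ultrafilter $\cU$ on $\N$. Let $K$ be the Hilbert space ultraproduct of
the $K_n$, and write $(\xi_n)^\bullet\in K$ for the class of a bounded sequence.
The $\ell^\infty$-product $\prod_n\cA_n$ acts on $K$ coordinatewise. We denote its
image by $\widetilde{\cA}$, and the $w^*$-closure of $\widetilde{\cA}$ in $B(K)$ by
$\cA$.

\begin{thm}\label{t:emb}
Assume the following.
\begin{enumerate}
\item For every non-commutative polynomial $P$ in variables indexed by $L$,
\[
\lim_{n\to\infty}\varphi_n(P(x_n))=\varphi(P(x)).
\]
\item The von Neumann algebra $\cM'$ is generated by a set $Y$ of self-adjoint
operators such that, for each $y\in Y$, there is $l\in L$ with $y\Omega=x_l\Omega$
and
\begin{equation}\label{e:cyc}
\varphi_n(b\,x_{n,l})=\varphi_n(x_{n,l}\,b)
\qquad\text{for all }n\ge1\text{ and all }b\in\cA_n .
\end{equation}
\end{enumerate}
Then $\cM$ is isomorphic to a $w^*$-closed $*$-subalgebra of $\cA$ which is the
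image of a normal conditional expectation.
\end{thm}

\begin{proof}
Condition 1, applied to $P^*P$, says that $\|P(x_n)\Omega_n\|$ tends to
$\|P(x)\Omega\|$. Since $\Omega$ is cyclic, the formula
\[
V\big(P(x)\Omega\big)=\big(P(x_n)\Omega_n\big)^\bullet
\]
defines an isometry $V:F\to K$. Consider the normal unital completely positive map
\[
\Phi:\cA\longrightarrow B(F),\qquad \Phi(a)=V^*aV .
\]

\noindent{\it Step 1: $\Phi$ takes its values in $\cM$.}
Take $y\in Y$, with $l$ as in condition 2. If $P$ is a polynomial in the variables
indexed by $I$, then $yP(x)\Omega=P(x)y\Omega=P(x)x_l\Omega$, so that
\[
VyP(x)\Omega=\big(P(x_n)x_{n,l}\Omega_n\big)^\bullet .
\]
Let $Q$ be another such polynomial, and let $a\in\widetilde{\cA}$ be represented by
$(a_n)$. Applying (\ref{e:cyc}) to $b=P(x_n)^*a_nQ(x_n)\in\cA_n$, we get
\begin{align*}
\scal{P(x)\Omega}{\Phi(a)\,y\,Q(x)\Omega}
&=\lim_{n,\cU}\varphi_n\big(P(x_n)^*a_nQ(x_n)\,x_{n,l}\big)\\
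&=\lim_{n,\cU}\varphi_n\big(x_{n,l}\,P(x_n)^*a_nQ(x_n)\big)
=\scal{y\,P(x)\Omega}{\Phi(a)Q(x)\Omega}.
\end{align*}
As $\Omega$ is cyclic for $\cM$ and $y=y^*$, it follows that $\Phi(a)y=y\Phi(a)$.
Hence $\Phi(\widetilde{\cA})\subset Y'=\cM$, and $\Phi(\cA)\subset\cM$ by
normality.

\medskip
\noindent{\it Step 2: $\Phi$ restricts to a $*$-homomorphism onto $\cM$.}
Let $\cN$ be the von Neumann algebra of those elements of $\cA$ which commute with
the projection $VV^*$. On $\cN$ the map $\Phi$ is a normal unital
$*$-homomorphism, so $\Phi(\cN)$ is a von Neumann subalgebra of $\cM$. Fix
$l\in I$. The resolvents $(x_{n,l}\pm i)^{-1}$ are contractions in $\cA_n$, so they
define two elements $r_\pm$ of $\widetilde{\cA}$, with $r_+^*=r_-$. For every
polynomial $P$,
\[
r_\pm V(x_l\pm i)P(x)\Omega
=\big((x_{n,l}\pm i)^{-1}(x_{n,l}\pm i)P(x_n)\Omega_n\big)^\bullet
=VP(x)\Omega .
\]
By density $r_\pm V(x_l\pm i)=V$, that is, $r_\pm V=V(x_l\pm i)^{-1}$. Thus $r_+$
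and its adjoint leave the range of $V$ invariant, so $r_+\in\cN$, and
$\Phi(r_+)=(x_l+i)^{-1}$. These resolvents generate $\cM$, whence $\Phi(\cN)=\cM$.

\medskip
\noindent{\it Step 3: the conditional expectation.}
The kernel of $\Phi_{|\cN}$ is a $w^*$-closed ideal, so it equals $(1-z)\cN$ for a
central projection $z$ of $\cN$. Then $\Phi$ is an isomorphism from $z\cN$ onto
$\cM$. Let $\Theta:\cM\to z\cN$ be its inverse. By Step 1, $\Theta\circ\Phi$ is
defined on all of $\cA$. It is a normal completely positive contraction into $z\cN$
which fixes $z\cN$ pointwise, so it is a conditional expectation onto
$\Theta(\cM)$.
\end{proof}

\begin{cor}\label{c:qwep}
If conditions 1 and 2 hold and every $\cA_n$ is QWEP, then $\cM$ is QWEP.
\end{cor}

\begin{proof}
The product $\prod_n\cA_n$ is QWEP by (Q1), hence so is its quotient
$\widetilde{\cA}$. Then $\cA$ is QWEP by (Q3), applied to a constant net, and $\cM$
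is QWEP by (Q2).
\end{proof}

\noindent{\it Remarks.}

\smallskip
\noindent$\bullet$ The vector state of $V\Omega=(\Omega_n)^\bullet$ on $\cA$ is
$\varphi\circ\Phi$. Since $\Phi\circ\Theta$ is the identity of $\cM$, both the
embedding and the expectation are state preserving.

\smallskip
\noindent$\bullet$ Condition 2 plays the role of the trace property. The operator
$x_{n,l}$ in (\ref{e:cyc}) need not belong to $\cA_n$, and this is the reason for
allowing indices outside $I$.

\section{The fermionic model}\label{s:model}

From now on $q$, $H_\R$, $(U_t)_{t\in\R}$ and $H$ are as in subsection
\ref{ss:aw}, with no restriction on the dimension of $H_\R$ or on the spectrum of
$A$.

\subsection{Central limit approximation}

Fix $n\ge1$. On a finite probability space, choose independent random signs
$(\epsilon_{kl})_{1\le k<l\le n}$ with mean $-q$. Let $\cB_n$ be the finite
dimensional $C^*$-algebra of functions from this space to $M_2(\C)^{\otimes n}$. It
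carries the tracial state $\tau_n$ given by the expectation of the normalized
trace. For $1\le l\le n$, define
\[
u_l=\begin{pmatrix}1&0\\0&\epsilon_{1l}\end{pmatrix}\otimes\dots\otimes
\begin{pmatrix}1&0\\0&\epsilon_{l-1,l}\end{pmatrix}\otimes
\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes1\otimes\dots\otimes1\ \in\cB_n .
\]
These are self-adjoint unitaries, and $u_ku_l=\epsilon_{kl}u_lu_k$ for $k<l$.

Let $(e_l)$ be the canonical basis of $\C^n$. Put
$K_n=L^2(\cB_n,\tau_n)\otimes\cF_{-1}(H\otimes\C^n)$, where $\cB_n$ acts on the
first factor by left multiplication, and let $\varphi_n$ be the vector state of
$\Omega_n=1\otimes\Omega$. The model consists of the bounded self-adjoint operators
\[
X_n(f)=\frac1{\sqrt n}\sum_{l=1}^n u_l\otimes G_{-1}(f\otimes e_l),\qquad f\in H .
\]
We have $\scal{f\otimes e_k}{g\otimes e_l}=\delta_{kl}\scal{f}{g}$. Expanding the
product and applying Lemma \ref{l:wick} with parameter $-1$, we therefore obtain,
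for all $f_1,\dots,f_m\in H$,
\begin{equation}\label{e:mom}
\varphi_n\big(X_n(f_1)\cdots X_n(f_m)\big)
=\sum_{\cV\in\cP_2(m)}w_n(\cV)\prod_{(s,t)\in\cV}\scal{f_s}{f_t},
\end{equation}
where
\[
w_n(\cV)=(-1)^{\crs(\cV)}\,n^{-m/2}\sum_j\tau_n(u_{j(1)}\cdots u_{j(m)})
\]
and $j$ runs over the maps from $\{1,\dots,m\}$ to $\{1,\dots,n\}$ which are
constant on each block of $\cV$.

\begin{lem}\label{l:w}
Let $\cV\in\cP_2(2r)$.
\begin{enumerate}
\item $\lim_{n\to\infty}w_n(\cV)=q^{\crs(\cV)}$.
\item $w_n(\cV)$ is unchanged when $\cV$ is rotated by $s\mapsto s+1$ modulo $2r$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The sum defining $w_n(\cV)$ has $n^r$ terms, each of modulus at most $1$. For
$n(n-1)\cdots(n-r+1)$ of them, hence for a proportion tending to $1$, the map $j$
takes distinct values on distinct blocks. It suffices to show that each of these
terms equals $(-q)^{\crs(\cV)}$.

Sort the word $u_{j(1)}\cdots u_{j(2r)}$ by exchanging adjacent letters whose
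indices are in decreasing order. The sorted word equals $1$, since $u_l^2=1$. Given
two values $k<l$ of $j$, the number of exchanges of $u_k$ with $u_l$ is odd if
these values occur in the order $klkl$ or $lklk$, that is, if their blocks cross.
It is even for the orders $kkll$, $kllk$, $lkkl$ and $llkk$. So the word is a
product of $\crs(\cV)$ distinct signs $\epsilon_{kl}$, and its expectation is
$(-q)^{\crs(\cV)}$ by independence.

2. Two blocks cross when their points alternate on a circle, so $\crs(\cV)$ is
invariant under rotation. The sum over $j$ is invariant because $\tau_n$ is a
trace.
\end{proof}

\subsection{Conclusion}

\begin{thm}[Nou]\label{t:main}
For every $q\in(-1,1)$, every real Hilbert space $H_\R$ and every strongly
continuous orthogonal group $(U_t)_{t\in\R}$ on $H_\R$, the von Neumann algebra
$\AW$ is QWEP.
\end{thm}

\begin{proof}
We apply Corollary \ref{c:qwep} with
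\[
F=\cF_q(H),\qquad I=H_\R,\qquad L=H,\qquad x_f=G_q(f),\qquad x_{n,f}=X_n(f),
\]
so that $\cM=\AW$. There are three points to check.
\begin{enumerate}
\item {\it Convergence of moments.} By Lemma \ref{l:w}, the right-hand side of
(\ref{e:mom}) tends to that of Lemma \ref{l:wick}. This is condition 1.

\item {\it The commutant.} By (\ref{e:comm}), $\cM'$ is generated by the
self-adjoint operators $y=JG_q(h)J$, $h\in H_\R$. Fix one of them and put
$g=y\Omega$. Then $g\in H$ and $y\Omega=G_q(g)\Omega$. For $f\in H_\R$, the
self-adjoint operators $G_q(f)$ and $y$ commute, so
\begin{equation}\label{e:real}
\scal{f}{g}=\scal{\Omega}{G_q(f)y\Omega}=\scal{\Omega}{yG_q(f)\Omega}=\scal{g}{f}.
\end{equation}
Let $b=X_n(f_1)\cdots X_n(f_{m-1})$ with $m\ge 1$ and $f_1,\dots,f_{m-1}\in H_\R$.
Expand $\varphi_n(bX_n(g))$ and $\varphi_n(X_n(g)b)$ by (\ref{e:mom}), and match
the term of $\cV$ in the first sum with the term of the rotated partition in the
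second. The weights agree by Lemma \ref{l:w}. The scalar products are the same,
except that one factor $\scal{f_s}{g}$ becomes $\scal{g}{f_s}$, and these are equal
by (\ref{e:real}). Hence
\[
\varphi_n(bX_n(g))=\varphi_n(X_n(g)b).
\]
For fixed $n$, this extends to all $b\in\cA_n$ by linearity and norm continuity.
This is condition 2.

\item {\it Each $\cA_n$ is QWEP.} By (\ref{e:car}), finitely many operators
$G_{-1}(\xi)$ generate a finite dimensional algebra, spanned by their ordered
products without repetition. As $\cB_n$ is finite dimensional, finitely many
operators $X_n(f)$ also generate a finite dimensional $C^*$-algebra. So $\cA_n$ is
the closure of an increasing union of finite dimensional $C^*$-algebras, and (Q3)
applies.\qedhere
\end{enumerate}
\end{proof}

\noindent{\it Remarks.}

\smallskip
\noindent$\bullet$ If $H_\R$ is finite dimensional, then so is $K_n$. The $X_n(f)$
then form an asymptotic matricial model, and Theorem \ref{t:emb} gives, as in
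\cite{Nou}, a state preserving complemented embedding of $\AW$ into an ultraproduct
of finite dimensional algebras.

\smallskip
\noindent$\bullet$ Our argument concerns the von Neumann algebra only. The
$C^*$-algebra generated by $\{G_q(f),\ f\in H_\R\}$ is also known to be QWEP. This
was deduced from the von Neumann case in \cite{Nou} for trivial $(U_t)_{t\in\R}$,
and in \cite{ABW} in general.

\end{document}
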